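\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb{C}}
\newcommand{\Zn}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Unitarizable Kronecker representations and extreme quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kronecker quivers, unitarization, quantum marginals, extreme points, unital channels}

\begin{abstract}
We study the extreme points of the convex set of states on $\Cn^m\otimes\Cn^n$ with two prescribed invertible marginals. Parthasarathy proved that their rank is at most $\sqrt{m^2+n^2-1}$, and Rudolph asked whether this bound is sharp. Regarding a state as a unitarized representation of a Kronecker quiver, we reduce the question to a count of parameters for linear representations. We obtain that the integer part of the bound is attained for all $m$, $n$ and all marginals, with the single exception of two qubits with maximally mixed marginals. Apart from this exception, the closure of the set of extreme points consists of all states with these marginals which obey the bound. Finally, we list the Kraus ranks of the extreme unital quantum channels in every dimension.
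\end{abstract}

\maketitle

\section*{Introduction}
By Birkhoff's theorem the extreme doubly stochastic matrices are the permutation matrices. The quantum counterparts of this convex set have far more extreme points. Choi characterized the extreme quantum channels in \cite{choi}. Landau and Streater did the same for unital channels in \cite{ls}, and showed that from dimension three on these need not be unitary. Parthasarathy \cite{par} and Rudolph \cite{rud} then took up the general problem of coupling two quantum systems in given states. We refer to Section \ref{prelim} for the definitions.

Let $\rho_1$ and $\rho_2$ be invertible density matrices on $\Cn^m$ and $\Cn^n$, where $m\leq n$, and let $C(\rho_1,\rho_2)$ be the convex set of states on $\Cn^m\otimes\Cn^n$ with marginals $\rho_1$ and $\rho_2$. The unital channels correspond to the case where $m=n$ and both marginals are scalar. Parthasarathy showed that the rank $r$ of an extreme point satisfies
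$$r\leq\sqrt{m^2+n^2-1},$$
and Rudolph asked whether this is sharp. It is not sharp for two qubits with scalar marginals, where all extreme points are pure. Ohno \cite{ohno} attained the bound for scalar marginals and $m=n\in\{3,4\}$, see also \cite{mw,hmr} for examples of extreme unital channels. Devendra, Dey and Dey \cite{ddd} treated further dimensions with the help of tensor products. Recently Bala and Rana \cite{br} attained the bound for an infinite class of pairs $(m,n)$, and their paper contains a table of the known cases. All these results concern special dimensions and special marginals. In this paper we answer the question for all dimensions and all marginals.

Our starting point is an idea of Weist and Yusenko \cite{wy}. Building on King \cite{king} and Schofield \cite{sch}, they show that a general representation of a Schur root can be unitarized, i.e.\ made to satisfy an orthoscalar relation. Solutions of this Hermitian relation can then be produced by counting parameters of linear representations. A state of rank $r$ is described by $r$ matrices of size $m\times n$, hence by a representation of the Kronecker quiver with $r$ arrows, and prescribing the marginals is a relation of the same kind. There is one new difficulty: extremality is not preserved by isomorphisms of linear representations. In Section \ref{unit} we therefore prove the principle in a stronger form. If the matrices and their adjoints are treated as independent variables, then the unitarized Schurian representations are Zariski dense among all Schurian solutions of the resulting equations, see Proposition \ref{dense}.

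Section \ref{general} contains the count. Its outcome, Theorem \ref{count}, applies to any set of states defined by expectation values. It says that the rank bound is attained once there is a Schurian solution and the space of observables contains few operators of low rank. The count follows the pattern of Crawley-Boevey's study of the fibres of the moment map in \cite{cb}. For two marginals it covers all ranks $r>n$ allowed by the bound, except for $(m,n,r)=(3,3,4)$. This case and the case $r=n$ are handled with weighted shifts.

The main results are in Section \ref{ranks}. By Theorem \ref{main}, every integer $r$ with $n\leq r\leq\sqrt{m^2+n^2-1}$ is the rank of an extreme point of $C(\rho_1,\rho_2)$, the pair of qubits mentioned above being the only exception. Theorem \ref{closure} adds that such extreme points are dense among the states of rank at most $r$, which determines the closure of the set of extreme points. For channels without the unitality condition the corresponding statement is known, see \cite{rus,fl}. We finish with the complete list of ranks for unital channels and with an application to more than two parties.

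\section{Preliminaries}\label{prelim}

\subsection{States with prescribed expectation values}\label{states}
All vector spaces are finite-dimensional. Dimensions are complex unless stated otherwise. Let $M$ be a Hilbert space of dimension $N$. Let $\g\subseteq\End(M)$ be a subspace of dimension $D$ which contains the identity and is closed under adjoints. We fix a linear form $\varrho$ on $\g$ which is the restriction of a state, and we consider the convex set
$$C=\{\rho\in\End(M)\mid \rho\geq0,\ \tr(\rho h)=\varrho(h)\text{ for all }h\in\g\}.$$
Its elements have trace one.

Let $r\geq1$. For tuples $A\in M^r$ and $B\in(M^*)^r$ put $\Sc{B}{A}=\sum_iB_i(A_i)$. An element $h\in\g$ acts on $A$ componentwise, and a matrix $c\in\Cn^{r\times r}$ acts by $(cA)_j=\sum_ic_{ji}A_i$. These actions commute. Define
$$\Phi_{A,B}:\Cn^{r\times r}\rightarrow\g^*,\qquad \Phi_{A,B}(c)(h)=\Sc{B}{hcA}.$$
For $K\in M^r$ let $K^*\in(M^*)^r$ be the tuple of the linear forms $\langle K_i|$. We write $\Phi_K=\Phi_{K,K^*}$ and $\rho_K=\sum_i|K_i\rangle\langle K_i|$. The elements of $C$ of rank at most $r$ are exactly the operators $\rho_K$ with $K$ in
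$$F_r=\{K\in M^r\mid\Phi_K(1)=\varrho\}.$$

\begin{defn}
A tuple $A\in M^r$ is called Schurian if $hA\neq0$ for all $0\neq h\in\g$. The set of Schurian tuples in $F_r$ is denoted by $F_r^s$. A tuple $K\in F_r$ is called extremal if $\Phi_K$ is injective.
\end{defn}

The following criterion is the one of \cite{choi,ls,par,rud}.

\begin{lem}\label{criterion}
Let $K\in F_r$. Then $\rho_K$ is an extreme point of $C$ of rank $r$ if and only if $K$ is extremal. In particular, the rank $r$ of an extreme point satisfies $r^2\leq D$. If $K$ is not extremal, then $\ker\Phi_K$ contains a non-zero Hermitian matrix.
\end{lem}
\begin{proof}
Put $\sigma_c=\sum_{i,j}c_{ji}|K_i\rangle\langle K_j|$. Then $\Phi_K(c)(h)=\tr(\sigma_ch)$ and $\sigma_c^*=\sigma_{c^*}$. Hence $\ker\Phi_K$ is closed under adjoints, which gives the last statement. If the $K_i$ are linearly dependent, then $\rho_K$ has rank less than $r$, and $\sigma_c=0$ for some $c\neq0$. Otherwise $c\mapsto\sigma_c$ is a bijection onto the operators supported on the range of $\rho_K$. Now $\rho_K$ fails to be extreme if and only if there is a self-adjoint $\sigma\neq0$ with $\rho_K\pm\sigma\geq0$ and $\tr(\sigma h)=0$ for all $h\in\g$. The self-adjoint operators which satisfy the first condition after rescaling are those supported on the range of $\rho_K$. The claim follows.
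\end{proof}

\subsection{Marginals and representations of the Kronecker quiver}\label{kronecker}
Let $2\leq m\leq n$, and let $\rho_1$, $\rho_2$ be invertible density matrices on $\Cn^m$, $\Cn^n$. We choose bases in which
$$\rho_1=\mathrm{diag}(p_0,\ldots,p_{m-1}),\qquad\rho_2=\mathrm{diag}(q_0,\ldots,q_{n-1}).$$
We identify $M=\Cn^m\otimes\Cn^n$ with $\Cn^{m\times n}$, and $M^*$ with $\Cn^{n\times m}$ by means of the trace. Let $\g$ be the space of operators
$$X\mapsto xX-Xy,\qquad x\in\Cn^{m\times m},\ y\in\Cn^{n\times n}.$$
The pair $(x,y)$ gives the zero operator only if it is a multiple of $(1,1)$. Thus
$$N=mn,\qquad D=m^2+n^2-1.$$
For $\varrho(x,y)=\tr(x\rho_1)-\tr(y\rho_2)$ we get $C=C(\rho_1,\rho_2)$. The equation $\Phi_{A,B}(1)=\varrho$ becomes
\begin{equation}\label{moment}
\sum_iA_iB_i=\rho_1,\qquad\sum_iB_iA_i=\rho_2,
\end{equation}
and $\Phi_{A,B}$ is injective if and only if the $r^2$ pairs $(A_iB_j,B_jA_i)$ are linearly independent.

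A tuple $A\in M^r$ is a representation of the quiver with two vertices and $r$ parallel arrows. Its endomorphisms are the pairs $(x,y)$ with $xA_i=A_iy$ for all $i$. So $A$ is Schurian if and only if $\End(A)=\Cn$, which is the usual meaning of the word. The set $F_r$ consists of the solutions of \eqref{moment} with $B_i=A_i^*$. For scalar marginals these are the orthoscalar representations.

For Theorem \ref{closure} only, we need the following result of Sjamaar and Lerman.

\begin{thm}[{\cite[Theorem 5.9]{sl}}]\label{SL}
Let a compact connected Lie group $G$ act on a connected symplectic manifold with a proper moment map $J$, and let $J^{-1}(0)\neq\emptyset$. In the decomposition of $J^{-1}(0)/G$ by orbit types exactly one piece is open. This piece is connected and dense.
\end{thm}

\section{Unitarization}\label{unit}

\subsection{Hermitian and linear solutions}
In the setting of Section \ref{states} consider the complex variety
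$$Z_r=\{(A,B)\in M^r\times(M^*)^r\mid A\text{ is Schurian},\ \Phi_{A,B}(1)=\varrho\}.$$

\begin{prop}\label{dense}
Assume that $F_r^s\neq\emptyset$. Then $Z_r$ is irreducible of dimension $2rN-D$, and the points $(K,K^*)$ with $K\in F_r^s$ are Zariski dense in $Z_r$.
\end{prop}
\begin{proof}
Let $h_1,\ldots,h_D$ be a basis of $\g$ consisting of self-adjoint operators. If $A$ is Schurian, then the tuples $h_\nu A$ are linearly independent. So the equations $\Sc{B}{h_\nu A}=\varrho(h_\nu)$ define an affine space of dimension $rN-D$. Hence $Z_r$ is an affine bundle over a non-empty Zariski open subset of $M^r$. This proves the first statement.

The set $F_r$ is defined by the $D$ real equations $\Sc{K^*}{h_\nu K}=\varrho(h_\nu)$. Their gradients $2h_\nu K$ are independent if $K$ is Schurian. Thus $F_r^s$ is a real analytic manifold of real dimension $2rN-D$. Let $Z'$ be the Zariski closure of its image in $Z_r$. Some point $(K,K^*)$ of this image is a smooth point of $Z'$. The tangent space of $Z'$ at this point contains the real space $L$ of all $(\dot K,\dot K^*)$ with $\dot K$ tangent to $F_r^s$. As $\dot K\mapsto\dot K^*$ is antilinear, we have $L\cap iL=0$. Therefore $\dim Z'\geq2rN-D$, and $Z'=Z_r$.
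\end{proof}

\subsection{Schurian representations with prescribed marginals}\label{shifts}
We return to Section \ref{kronecker} and assume $r\geq n$. We regard $S=\{0,\ldots,m-1\}$ and $T=\{0,\ldots,n-1\}$ as subsets of $\Zn/r\Zn$, and we index the arrows by $u\in\Zn/r\Zn$. For $a,b\in\Cn^{m\times n}$ define
$$A(a)_u=\sum_{\substack{s\in S,\ t\in T\\ t-s=u}}a_{st}E_{st},\qquad B(b)_u=\sum_{\substack{s\in S,\ t\in T\\ t-s=u}}b_{st}E_{ts},$$
where the $E_{st}$ are matrix units. Then $A(a)^*=B(\bar a)$. The pair $(A(a),B(b))$ solves \eqref{moment} if and only if the matrix $(a_{st}b_{st})$ has row sums $p_s$ and column sums $q_t$. Let $W$ be the affine space of real matrices with these row and column sums. The matrices with positive entries form an open subset of $W$, which contains $(p_sq_t)$.

\begin{lem}\label{schur}
Let $r\geq n$.
\begin{enumerate}
\item If $r>m$ and all $a_{st}$ are non-zero, then $A(a)$ is Schurian.
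\item If $r\geq3$, then $A(a)\in F_r^s$ for $a_{00}=-\sqrt{p_0q_0}$ and $a_{st}=\sqrt{p_sq_t}$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(x,y)$ be an endomorphism of $A(a)$. Comparing entries we get
\begin{equation}\label{endo}
x_{s,s+\delta}\,a_{s+\delta,t+\delta}=a_{st}\,y_{t,t+\delta}
\end{equation}
for all $s\in S$ and $t,\delta\in\Zn/r\Zn$ with $t+\delta\in T$. Here an entry with an index out of range is zero. For $\delta=0$ we see that all diagonal entries of $x$ and $y$ coincide. So let $\delta\neq0$.

If $r>m$, then $S$ is a proper interval, and there is an $s\in S$ with $s+\delta\notin S$. For this $s$, equation \eqref{endo} gives $y_{t,t+\delta}=0$ for all $t$. The other equations then give $x_{s,s+\delta}=0$ for all $s$. This proves the first part.

For the second part it remains to consider $r=m=n$. If one of the entries $x_{s,s+\delta}$, $y_{t,t+\delta}$ is non-zero, then all of them are, and the matrix $(a_{s+\delta,t+\delta}/a_{st})$ has rank one. After rescaling rows and columns, this matrix has the entry $-1$ at $(0,0)$ and $(-\delta,-\delta)$ and the entry $1$ elsewhere. Since $r\geq3$, there is an index $j\notin\{0,-\delta\}$. The principal minor on $\{0,j\}$ equals $-2$, a contradiction.
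\end{proof}

\section{Extremality of general representations}\label{general}

\subsection{Counting parameters}
This subsection takes place in the setting of Section \ref{states}. If $\g$ contains an operator of rank $R$, we denote by $g(R)$ the dimension of the variety of all such operators.

\begin{thm}\label{count}
Assume that $r^2\leq D$, that $F_r^s\neq\emptyset$, and that
\begin{equation}\label{lowrank}
2g(R)\leq rR
\end{equation}
for every rank $R$ occurring in $\g$. Then $F_r^s$ contains an extremal tuple.
\end{thm}
\begin{proof}
By Lemma \ref{criterion} and Proposition \ref{dense} it suffices to prove the following: the solutions $(A,B)$ of $\Phi_{A,B}(1)=\varrho$ for which $\ker\Phi_{A,B}$ contains a non-zero diagonalizable matrix form a constructible set of dimension less than $2rN-D$. A non-zero scalar matrix is never in the kernel, because $\varrho\neq0$.

So fix $\ell\geq2$ and positive integers $r_1,\ldots,r_\ell$ with sum $r$. Let $\mathcal C$ be the variety of diagonalizable matrices $c$ together with an ordering $c_1,\ldots,c_\ell$ of their distinct eigenvalues, where $c_a$ has multiplicity $r_a$. We have
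$$\dim\mathcal C=r^2-\sum_a(r_a^2-1).$$
Consider
$$Y=\{(A,B,c)\in M^r\times(M^*)^r\times\mathcal C\mid\Phi_{A,B}(1)=\varrho,\ \Phi_{A,B}(c)=0\}.$$
Since $c$ can be rescaled, the non-empty fibres of $(A,B,c)\mapsto(A,B)$ have positive dimension. Thus it is enough to show that $\dim Y\leq2rN-D$.

\emph{First step: elimination of $B$.} For fixed $(A,c)$ the equations of $Y$ read
$$\Sc{B}{hcA+h'A}=\varrho(h')\quad\text{for all }h,h'\in\g.$$
Let $e$ be the dimension of the kernel of the linear map $(h,h')\mapsto hcA+h'A$ on $\g^2$. The set of solutions $B$ is empty or an affine space of dimension $rN-2D+e$. Stratifying the pairs $(A,c)$ by the value of $e$, we obtain $\dim Y\leq rN-2D+\dim\mathcal E$, where
$$\mathcal E=\{(A,c,h,h')\in M^r\times\mathcal C\times\g^2\mid hcA+h'A=0\}.$$
It remains to show that $\dim\mathcal E\leq rN+D$.

\emph{Second step: elimination of $A$.} Decompose $M^r=M\otimes\Cn^r$ according to the eigenspaces of $c$. On the $a$-th summand, $hc+h'$ acts as $r_a$ copies of $h_a:=c_ah+h'\in\g$. Consider the stratum of $\mathcal E$ on which $h_a$ has a given rank $R_a$ for each $a$. After renumbering we may assume that $R_1\leq R_2\leq\ldots\leq R_\ell$. For fixed $(c,h,h')$ the solutions $A$ form a vector space of dimension $rN-\sum_ar_aR_a$. For fixed $c$ the pair $(h,h')$ is determined by $(h_1,h_2)$, because $c_1\neq c_2$. So the stratum has dimension at most
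$$rN+\dim\mathcal C+g(R_1)+g(R_2)-\sum_ar_aR_a.$$
Put $j=r-r_1$, so that $1\leq j\leq r-1$. Then $\dim\mathcal C\leq r^2-r_1^2+1=j(2r-j)+1$ and $\sum_ar_aR_a\geq(r-j)R_1+jR_2$. Hence it suffices to verify that
\begin{equation}\label{goal}
j(2r-j)+1+g(R_1)+g(R_2)-(r-j)R_1-jR_2\leq D.
\end{equation}

\emph{Third step: the estimate.} First assume that $2j\geq r$. From \eqref{lowrank} and $R_1\leq R_2$ we get
$$g(R_1)+g(R_2)\leq\frac r2(R_1+R_2)\leq(r-j)R_1+jR_2.$$
Moreover $j(2r-j)+1\leq r^2\leq D$, and \eqref{goal} follows.

Next assume that $2j<r$. Then $g(R_1)\leq(r-j)R_1$. Using \eqref{lowrank}, $g(R_2)\leq D$ and $r^2\leq D$ in turn, we find
$$g(R_2)-jR_2\leq\Big(1-\frac{2j}r\Big)g(R_2)\leq D-\frac{2jD}{r}\leq D-2jr.$$
Since $j(2r-j)+1\leq2jr$, we again obtain \eqref{goal}.
\end{proof}

\subsection{Operators of low rank}
For the rest of this section we are in the setting of Section \ref{kronecker}.

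\begin{lem}\label{types}
For every rank $R$ occurring in $\g$ we have $g(R)\leq\frac{2n+1}{m}R$.
\end{lem}
\begin{proof}
Let $h\in\g$ be given by $(x,y)$. For $\iota=(\lambda,j)$ with $\lambda\in\Cn$ and $j\geq1$, let $m_\iota$ and $n_\iota$ be the numbers of Jordan blocks of $x$ and of $y$ with eigenvalue $\lambda$ and size at least $j$. All sums below run over those $\iota$ with $(m_\iota,n_\iota)\neq(0,0)$. We have $\sum m_\iota=m$ and $\sum n_\iota=n$. By the classical formula of Frobenius, the space of solutions of $xX=Xy$ has dimension $\sum m_\iota n_\iota$, and the centralizers of $x$ and $y$ have dimensions $\sum m_\iota^2$ and $\sum n_\iota^2$. Thus $h$ has rank
$$R=\sum m_\iota(n-n_\iota)=\sum n_\iota(m-m_\iota).$$

Now fix the sizes of the Jordan blocks and the pattern of coincidences between the eigenvalues of $x$ and $y$. There are finitely many such types. The number of distinct eigenvalues is at most the number of indices $\iota$, and adding a multiple of $(1,1)$ does not change $h$. So the operators $h$ of a given type form a set of dimension
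$$d\leq-1+\sum\big(m_\iota(m-m_\iota)+n_\iota(n-n_\iota)+1\big).$$
Put $\alpha_\iota=m_\iota/m$ and $\beta_\iota=n_\iota/n$. Since $m\leq n$, we have
\begin{align*}
m_\iota(m-m_\iota)+n_\iota(n-n_\iota)&\leq n^2\big(\alpha_\iota(1-\alpha_\iota)+\beta_\iota(1-\beta_\iota)\big)\\
&=n^2\big(\alpha_\iota(1-\beta_\iota)+\beta_\iota(1-\alpha_\iota)\big)-n^2(\alpha_\iota-\beta_\iota)^2.
\end{align*}
The first terms of the last line add up to $2nR/m$. If $m_\iota n_\iota=0$, then $n^2(\alpha_\iota-\beta_\iota)^2\geq1$. Hence $d\leq2nR/m+z-1$, where $z$ is the number of indices with $m_\iota n_\iota\neq0$. Finally, $n-n_\iota\geq z-1$ for every $\iota$, which gives $R\geq m(z-1)$. The claim follows.
\end{proof}

Combining Theorem \ref{count} and Lemma \ref{types} we get:

\begin{cor}\label{big}
Assume that $\frac{4n+2}{m}\leq r\leq\sqrt{m^2+n^2-1}$ and $F_r^s\neq\emptyset$. Then $F_r^s$ contains an extremal tuple.
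\end{cor}

\begin{rem}
\end{rem}
\begin{itemize}
\item For $r\geq\max(n,3)$ the condition $F_r^s\neq\emptyset$ holds for all marginals, by Lemma \ref{schur}.
\item For scalar marginals it holds in the whole range of the corollary, by the argument of \cite[Section 2.2]{wy}. Indeed, $m^2+n^2-rmn<0$, so the dimension vector is a Schur root of the Kronecker quiver \cite{kac}. A general representation is then stable \cite[Theorem 6.1]{sch}, and hence isomorphic to an orthoscalar one \cite[Section 6]{king}. So for scalar marginals all ranks in this range occur, including those below $n$. We do not use this in what follows.
\end{itemize}

\subsection{The remaining cases}
Here we use the tuples of Section \ref{shifts}. Observe that $A(a)_uB(b)_v$ and $B(b)_vA(a)_u$ only involve matrix units $E_{ij}$ with $j-i=u-v$ in $\Zn/r\Zn$. Therefore linear independence can be checked separately for each value of $\delta=u-v$.

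\begin{prop}\label{rankn}
If $r=n\geq3$, then $F_r^s$ contains an extremal tuple.
\end{prop}
\begin{proof}
Injectivity of $\Phi_{A,B}$ is a Zariski open condition. By Lemma \ref{schur} and Proposition \ref{dense} it is enough to find one point of $Z_r$ where it holds.

We choose $w\in W$ as follows. For $s\geq2$ let $w_{s0}=p_s$ and $w_{st}=0$ if $t\neq0$. Let $w_{01}=q_1$. The other $n-1\geq2$ entries of row $0$ are chosen to be non-zero with sum $p_0-q_1$. Row $1$ is then determined by the column sums, and $w_{11}=0$. Take $a$ as in Lemma \ref{schur}(2) and put $b_{st}=w_{st}/a_{st}$. Then $(A,B)=(A(a),B(b))$ lies in $Z_r$.

Fix $\delta$ and assume that $\sum_v\gamma_vB_vA_{v+\delta}=0$. The coefficient of $E_{t,t+\delta}$ is
$$\sum_{s\in S}\gamma_{t-s}\,b_{st}\,a_{s,t+\delta}=0,$$
and $b_{0t}a_{0,t+\delta}\neq0$ for all $t$. For $t=1$ only $s=0$ contributes, so $\gamma_1=0$. For $t=2,\ldots,n-1$ only $s=0$ and $s=1$ contribute, so $\gamma_2=\ldots=\gamma_{n-1}=0$ successively. The equation for $t=0$ now gives $\gamma_0=0$. Hence the matrices $B_vA_u$ are linearly independent.
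\end{proof}

\begin{prop}\label{three}
If $m=n=3$, then $F_4^s$ contains an extremal tuple.
\end{prop}
\begin{proof}
We order the eigenvalues so that $p_0$ is the smallest of the $p_s$ and $q_1$ is the largest of the $q_t$. Let $w\in W$ have positive entries and let $|a_{st}|^2=w_{st}$. By Lemma \ref{schur}(1) the tuple $K=A(a)$ lies in $F_4^s$. Explicitly,
\begin{align*}
K_0&=a_{00}E_{00}+a_{11}E_{11}+a_{22}E_{22},&K_1&=a_{01}E_{01}+a_{12}E_{12},\\
K_2&=a_{02}E_{02}+a_{20}E_{20},&K_3&=a_{10}E_{10}+a_{21}E_{21}.
\end{align*}
For each $\delta$ we list the entries of $(K_uK_{u-\delta}^*,K_{u-\delta}^*K_u)$, $u=0,1,2,3$, as the rows of a matrix. The case $\delta=3$ is adjoint to $\delta=1$.

For $\delta=0$ we get
$$\begin{pmatrix}
w_{00}&w_{11}&w_{22}&w_{00}&w_{11}&w_{22}\\
w_{01}&w_{12}&0&0&w_{01}&w_{12}\\
w_{02}&0&w_{20}&w_{20}&0&w_{02}\\
0&w_{10}&w_{21}&w_{10}&w_{21}&0
\end{pmatrix}.$$
This matrix has rank four at the point
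$$w=\begin{pmatrix}p_0-q_1-1&q_1&1\\p_1&0&0\\p_2-q_2+1&0&q_2-1\end{pmatrix}\in W.$$
Indeed, its second and fifth columns show that a linear relation involves only the first and third rows. These are independent because $w_{02}=1$ and $w_{00}-w_{22}=p_0-q_1-q_2<0$. Moreover, $w_{02}-w_{20}$ is not constant on $W$. So we can fix $w\in W$ with positive entries such that the rank is four and $w_{02}\neq w_{20}$.

Write $b=\bar a$. For $\delta=1$ and $\delta=2$ we get
$$\begin{pmatrix}
a_{00}b_{10}&a_{11}b_{21}&a_{11}b_{10}&a_{22}b_{21}\\
a_{01}b_{11}&a_{12}b_{22}&a_{01}b_{00}&a_{12}b_{11}\\
a_{02}b_{12}&0&0&a_{02}b_{01}\\
0&a_{10}b_{20}&a_{21}b_{20}&0
\end{pmatrix},\qquad
\begin{pmatrix}
a_{00}b_{20}&a_{22}b_{02}&a_{00}b_{02}&a_{22}b_{20}\\
a_{01}b_{21}&0&0&a_{12}b_{10}\\
a_{02}b_{22}&a_{20}b_{00}&a_{20}b_{22}&a_{02}b_{00}\\
0&a_{21}b_{01}&a_{10}b_{12}&0
\end{pmatrix}.$$
The two determinants are Laurent polynomials in the phases of the $a_{st}$. The first has exactly one term of degree $1$ in the phase of $a_{00}$ and degree $-1$ in the phase of $a_{22}$. In the second, the part of degree $1$ in the phase of $a_{01}$ is
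$$\pm a_{01}b_{21}a_{10}b_{12}a_{22}b_{00}(w_{02}-w_{20}).$$
So neither of them is the zero polynomial, and $K$ is extremal for general phases.
\end{proof}

\begin{prop}\label{two}
Let $m=n=2$ and assume that $\rho_1$ or $\rho_2$ is not scalar. Then $F_2$ contains an extremal tuple $K$ such that the only pairs of unitaries in $\End(K)$ are the multiples of $(1,1)$.
\end{prop}
\begin{proof}
Let $w_{st}=p_sq_t$, $a_{st}=\sqrt{w_{st}}$ and $K=A(a)$. The pairs with $\delta=0$ have the diagonal entries $(w_{00},w_{11},w_{00},w_{11})$ and $(w_{01},w_{10},w_{10},w_{01})$. The pairs with $\delta=1$ have the off-diagonal entries
$$(a_{00}a_{10},\,a_{11}a_{01},\,a_{10}a_{11},\,a_{01}a_{00})\quad\text{and}\quad(a_{11}a_{01},\,a_{00}a_{10},\,a_{01}a_{00},\,a_{10}a_{11}).$$
In either case, proportionality of the two positive vectors forces $w_{00}=w_{11}$ and $w_{01}=w_{10}$. Then both marginals would be scalar. So $K$ is extremal.

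If $(U,V)\in\End(K)$ is a pair of unitaries, then $U$ commutes with $\rho_1$ and $V$ commutes with $\rho_2$. Hence one of them is diagonal. The relation for $K_0$ gives $U=V$, and the relation for $K_1$ shows that $U$ is scalar.
\end{proof}

\section{Ranks of extreme points}\label{ranks}

\subsection{The maximal rank}
We can now answer Rudolph's question.

\begin{thm}\label{main}
Let $2\leq m\leq n$, and let $\rho_1$ and $\rho_2$ be invertible density matrices on $\Cn^m$ and $\Cn^n$. If $m=n=2$, assume that they are not both scalar. Then every integer $r$ with
$$n\leq r\leq\sqrt{m^2+n^2-1}$$
is the rank of an extreme point of $C(\rho_1,\rho_2)$. In particular, the maximal rank of an extreme point is $\lfloor\sqrt{m^2+n^2-1}\rfloor$.
\end{thm}
\begin{proof}
By Lemma \ref{criterion} we need an extremal tuple in $F_r$. For $r=n$ it is provided by Propositions \ref{rankn} and \ref{two}. So let $r\geq n+1$. Then $m^2\geq2n+2$, and hence $m\geq3$. If $m=3$, then $n=3$ and $r=4$, which is Proposition \ref{three}. If $m\geq4$, then $rm\geq4n+4$, and $F_r^s\neq\emptyset$ by Lemma \ref{schur}. Thus Corollary \ref{big} applies.
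\end{proof}

\begin{thm}\label{closure}
Under the assumptions of Theorem \ref{main}, and for each $r$ in the range given there, the extreme points of rank $r$ form an open dense subset of $\{\rho\in C(\rho_1,\rho_2)\mid\mathrm{rank}\,\rho\leq r\}$. In particular, the closure of the set of all extreme points of $C(\rho_1,\rho_2)$ is
$$\{\rho\in C(\rho_1,\rho_2)\mid\mathrm{rank}\,\rho\leq\sqrt{m^2+n^2-1}\}.$$
\end{thm}
\begin{proof}
The group $G=U(m)\times U(n)$ acts on $M^r$ by $K_i\mapsto UK_iV^*$. The stabilizer of $K$ is the unitary group of the $*$-algebra $\End(K)\cap\End(K)^*$. Call $K$ irreducible if this algebra is $\Cn$. Equivalently, $hK\neq0$ for all non-zero self-adjoint $h\in\g$. This condition is open, and the gradient argument of Proposition \ref{dense} shows that the irreducible tuples in $F_r$ form a real analytic manifold $F_r^{irr}$. The extremal tuples found in the proof of Theorem \ref{main} lie in $F_r^{irr}$: they are Schurian if $n\geq3$, and for $n=2$ this is part of Proposition \ref{two}.

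Up to normalization, the moment map of the action is $K\mapsto(\sum K_iK_i^*,-\sum K_i^*K_i)$. It is proper, since the trace of its first component is $\|K\|^2$. We apply Theorem \ref{SL} to the product of $M^r$ with the coadjoint orbit through $(-\rho_1,\rho_2)$. The reduced space is $F_r/G_0$, where $G_0$ is the centralizer of $(\rho_1,\rho_2)$ in $G$. Its subset $F_r^{irr}/G_0$ is a non-empty open piece, so it is connected and dense. The group $G_0$ is a product of unitary groups and thus connected. It follows that $F_r^{irr}$ is connected and dense in $F_r$.

The non-extremal tuples are the common zeros of the maximal minors of $\Phi_K$. These real analytic functions do not all vanish identically on the connected manifold $F_r^{irr}$. Hence the extremal tuples are open and dense in $F_r$. They are also invariant under $U(r)$. The map $K\mapsto\rho_K$ induces a homeomorphism from the compact space $F_r/U(r)$ onto the set of states of rank at most $r$ in $C(\rho_1,\rho_2)$, which gives the first statement. The second one follows from it and Lemma \ref{criterion}.
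\end{proof}

\begin{rem}
\end{rem}
\begin{itemize}
\item Invertibility of the marginals is no restriction. Every state in $C(\rho_1,\rho_2)$ is supported on the tensor product of their ranges, so in general $m$ and $n$ are to be replaced by the ranks of the marginals. If $m=1$, there is only one state, and its rank $n$ again equals the bound.
\item In the excluded case the maximal rank is one. This is known from \cite{ls,par}, and it is also part of Corollary \ref{unital}.
\end{itemize}

\subsection{Unital channels}
A unital channel on $\Cn^{n\times n}$ is a map $X\mapsto\sum_iK_iXK_i^*$ with $\sum K_iK_i^*=\sum K_i^*K_i=1$. Its Kraus rank is the dimension of the span of the $K_i$. Passing to Choi matrices identifies the convex set of unital channels with $C(\frac1n1,\frac1n1)$, and the Kraus rank with the rank.

\begin{cor}\label{unital}
Let $n\geq2$. An extreme unital channel on $\Cn^{n\times n}$ of Kraus rank $r$ exists if and only if $1\leq r\leq\sqrt{2n^2-1}$ and $(n,r)\notin\{(2,2),(3,2)\}$.
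\end{cor}
\begin{proof}
The upper bound holds by Lemma \ref{criterion}. Unitary channels give $r=1$, and Theorem \ref{main} gives all admissible $r\geq n\geq3$. For $3\leq r<n$ take an extreme unital channel on $\Cn^{r\times r}$ of Kraus rank $r$. Enlarge its first Kraus operator by an identity block of size $n-r$ and the others by zero blocks. The pairs $(K_iK_j^*,K_j^*K_i)$ remain independent.

Let $r=2$. Multiplying by unitaries on both sides we may assume that $K_1\geq0$. Then $K_2K_2^*=K_2^*K_2=1-K_1^2$. So $K_2$ is normal and commutes with $K_1$, and we may assume that both are diagonal. The four pairs then lie in a space of dimension $n$, so they are dependent if $n\leq3$. If $n\geq4$, choose unit vectors $v_1,\ldots,v_n\in\Cn^2$ whose projections span $\Cn^{2\times2}$, and let $K_i$ be the diagonal matrix of their $i$-th coordinates. Then the four pairs are independent.
\end{proof}

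\subsection{More than two parties}
Let $M=\Cn^{d_1}\otimes\ldots\otimes\Cn^{d_k}$ with all $d_i\geq2$, and let $\g$ be spanned by the operators acting on a single factor. Then $N=\prod d_i$ and $D=1+\sum(d_i^2-1)$. Let $C$ be the set of states with prescribed invertible marginals on the $k$ factors.

\begin{cor}\label{multi}
Assume that $\max d_i<r\leq\sqrt D$ and $rN\geq4\sum d_i^2$. Then $C$ has an extreme point of rank $r$. In particular, the maximal rank of an extreme point is $\lfloor\sqrt D\rfloor$ for $k\geq3$ factors of equal dimension $d\geq3$, and for $k\geq5$ qubits.
\end{cor}
\begin{proof}
We check the assumptions of Theorem \ref{count}. Write $h\in\g$ as a sum of operators $x_i$ acting on the $i$-th factor.

Choose eigenbases of the marginals, indexed by the intervals $S_i=\{0,\ldots,d_i-1\}\subset\Zn/r\Zn$. For a multi-index $s$ let $e_s$ be the basis vector of $M$, and let $a_s$ be the square root of the product of the corresponding eigenvalues. Put $K_u=\sum a_se_s$, summed over all $s$ with $s_1+\ldots+s_k=u$. Then $K\in F_r$. If $hK=0$, then each homogeneous component of $h$ for this $\Zn/r\Zn$-grading annihilates $K$. The component of degree zero is diagonal, so it vanishes. In degree $\delta\neq0$ fix $i$, and for every $j\neq i$ choose $s_j\in S_j$ with $s_j-\delta\notin S_j$. For such $s$ the coefficient of $e_s$ involves only the entry $(s_i,s_i-\delta)$ of $x_i$, which therefore vanishes. So $K$ is Schurian.

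Condition \eqref{lowrank} is clear for the scalar operators. Let $h$ be non-scalar of rank $R$, and let $d_i-f_i$ be the largest dimension of an eigenspace of $x_i$. Applying the formula of Frobenius to $x_i$ and the remaining summands gives $\dim\ker h\leq(d_i-f_i)N/d_i$, i.e.\ $f_i\leq Rd_i/N$. Each $x_i$ is a scalar plus a matrix of rank $f_i$, and some $f_i$ is positive. Thus the operators with given $f_1,\ldots,f_k$ form a set of dimension at most
$$1+\sum f_i(2d_i-f_i)\leq2\sum f_id_i\leq\frac{2R}{N}\sum d_i^2\leq\frac{rR}2.$$

For the last statement take $r=\lfloor\sqrt D\rfloor$. In both cases $r\geq4$, $r>d$ and $d^{k-2}\geq k$, where $d=2$ for qubits. Hence $rd^k\geq4kd^2$.
\end{proof}

\begin{rem}
\end{rem}
\begin{itemize}
\item For $n\geq3$ we have $\lfloor\sqrt{2n^2-1}\rfloor>n$, whereas an extreme point of the set of all channels has Kraus rank at most $n$ by \cite{choi}. So Theorem \ref{closure} shows that the members of an open dense subset of the extreme unital channels are not extreme among all channels.
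\item For two parties and arbitrary marginals we have not determined which ranks below $n$ occur. Corollary \ref{multi} also leaves out some small systems, for instance three or four qubits.
\end{itemize}

\end{document}
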